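# Compact $p$-adic analytic groups as pro-$p$ completions of Kazhdan groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which $p$-adic analytic pro-$p$ groups are pro-$p$ completions of discrete groups with Kazhdan's property (T). They are the groups whose Lie algebra is perfect, has no factor of type $A_1$ and is defined over $\overline{\mathbb Q}$. The first two conditions alone characterize the compact $p$-adic analytic groups with a dense Kazhdan subgroup. When the Lie algebra is perfect, the third condition alone characterizes the pro-$p$ completions of finitely presented groups. The results include the norm one groups of $p$-adic division algebras and do not assume Serre's congruence subgroup conjecture.

## 1. Introduction

The finite $p$-quotients of a discrete group $\Gamma$ are recorded by its pro-$p$ completion $\Gamma^\wedge$. Every finitely generated linear group in characteristic zero virtually embeds into a $p$-adic analytic pro-$p$ group for suitable $p$, see [L]. It is much rarer for $\Gamma^\wedge$ itself to be analytic. The model case comes from the congruence subgroup theorem [BMS]: for $n\ge3$,

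$$\ker\big(\mathrm{SL}_n(\mathbb Z)\to \mathrm{SL}_n(\mathbb F_p)\big)^\wedge=\ker\big(\mathrm{SL}_n(\mathbb Z_p)\to \mathrm{SL}_n(\mathbb F_p)\big).\tag{1}$$

The discrete group in (1) is finitely presented and has property (T). We ask which analytic groups can stand on the right-hand side. Not all can, since there are uncountably many of them, even up to commensurability [Sn].

The proof of (1) extends to other groups as far as the congruence subgroup property is known. This leaves out the norm one groups of $p$-adic division algebras, and with them the Morava stabilizer groups. Their global forms are anisotropic, and Serre's conjecture for such forms is open, c.f. the introduction of [R2]. Dense arithmetic subgroups of Morava stabilizer groups are obtained from strong approximation in [BL] and [N]. Pro-$p$ completions of such subgroups have been identified in examples by explicit computation, see [BE] and, in positive characteristic, [KV]. For connected real Lie groups, Y. de Cornulier [C1], building on G. Margulis [Ma], has determined when a dense Kazhdan subgroup exists.

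Let $\mathfrak g$ be a Lie algebra over $\mathbb Q_p$. We say that $\mathfrak g$ is *defined over* $\overline{\mathbb Q}$ if $\mathfrak g\otimes\overline{\mathbb Q}_p$ has a basis with algebraic structure constants. We say that it *has a factor of type* $A_1$ if $\mathfrak g\otimes\overline{\mathbb Q}_p$ maps onto $\mathfrak{sl}_2$. A *Kazhdan group* is a discrete group with property (T).

Our main result, Theorem 14, answers the question above for Kazhdan groups. An analytic pro-$p$ group is the completion of a Kazhdan group if and only if its Lie algebra is perfect, has no factor of type $A_1$ and is defined over $\overline{\mathbb Q}$. The same theorem answers the question for finitely presented groups, provided the Lie algebra is perfect. Theorem 13 is the counterpart of Cornulier's theorem for compact $p$-adic analytic groups. Corollary 17 treats the Morava stabilizer groups.

We avoid Serre's conjecture by first inverting a set of primes of positive density. In that setting the congruence subgroup property is known, by work of G. Prasad, A. Rapinchuk and others [PrR], [R2]. The resulting group is not finitely generated, but we show that its pro-$p$ completion is reached after inverting finitely many primes. The remaining work is to choose a global field and a level at which no other place contributes to the completion.

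Section 2 collects facts on completions and on perfect algebraic groups. In section 3 we construct a global model of a given compact analytic group. Section 4 proves the existence statement, Theorem 8, and section 5 deduces the classifications.

## 2. Preliminaries

### 2.1. Pro-$p$ completions

We write $H^1(\Gamma):=\mathrm{Hom}(\Gamma,\mathbb F_p)$, with continuous homomorphisms understood if $\Gamma$ is profinite. Recall that analytic pro-$p$ groups are finitely presented as pro-$p$ groups [DDMS, Chapter 4].

**Proposition 1.** *Let $\Gamma_0\to\Gamma_1\to\cdots$ be finitely generated groups with colimit $\Lambda$. Assume that all maps $H^1(\Gamma_{n+1})\to H^1(\Gamma_n)$ are injective and that the pro-$p$ group $\Lambda^\wedge$ is finitely presented. Then $\Gamma_n^\wedge\to\Lambda^\wedge$ is an isomorphism for all large $n$.*

*Proof.* By the Frattini argument, the maps $\Gamma_n^\wedge\to\Gamma_{n+1}^\wedge$ are surjective. So $\Gamma_n^\wedge=P/R_n$, where $P:=\Gamma_0^\wedge$ and $(R_n)$ is an increasing sequence of closed normal subgroups. By the universal property, $\Lambda^\wedge=P/R$, where $R$ is the closure of $\bigcup R_n$.

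The exact sequence $H^1(P)\to H^1(R)^P\to H^2(P/R,\mathbb F_p)$ shows that $R/\overline{R^p[R,P]}$ is finite. Hence $R_n$ maps onto this quotient for large $n$. Since $P$ is a pro-$p$ group, this forces $R_n=R$. $\square$

Let $G$ be a compact $p$-adic analytic group. We call a dense subgroup $\Gamma\subseteq G$ *tight* if $(\Gamma\cap V)^\wedge\to V$ is an isomorphism for every open pro-$p$ subgroup $V\subseteq G$.

**Proposition 2.** *A dense subgroup $\Gamma\subseteq G$ is tight as soon as $(\Gamma\cap V)^\wedge\to V$ is an isomorphism for one open pro-$p$ subgroup $V$.*

*Proof.* Let $\Delta'$ be a normal subgroup of $p$-power index in a group $\Delta$. If $N$ is normal of $p$-power index in $\Delta'$, then the core of $N$ in $\Delta$ has $p$-power index. Hence $1\to\Delta'^\wedge\to\Delta^\wedge\to\Delta/\Delta'\to1$ is exact.

It follows that for an open normal subgroup $V'\subseteq V$, the conditions for $V$ and for $V'$ are equivalent. Finally, the intersection of two open pro-$p$ subgroups is subnormal in both. $\square$

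In particular, tightness is preserved by finite products and by intersection with open subgroups.

### 2.2. Perfect groups over local fields

In characteristic zero, a perfect Lie algebra has nilpotent radical. It is therefore the Lie algebra of a unique group $\mathbf H=\mathbf S\ltimes\mathbf N$ with $\mathbf S$ semi-simple and simply connected and $\mathbf N$ unipotent. Automorphisms of the Lie algebra extend uniquely to $\mathbf H$. We call such an $\mathbf H$ *perfect and simply connected*. Perfectness means that the $\mathbf S$-module $\mathfrak n/[\mathfrak n,\mathfrak n]$ has no trivial constituent.

The next result is known, c.f. [Wa]. We include the short proof.

**Proposition 3.** *Let $L$ be $\mathbb C$ or a non-archimedean local field of characteristic zero. Let $\mathbf H$ be perfect and simply connected over $L$, with $\mathbf S$ split.*

*i) $\mathbf H(L)$ is compactly generated and has no non-trivial finite quotient.*

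*ii) If $\mathbf S$ has no factor of type $A_1$, then $\mathbf H(L)$ has property (T).*

*Proof.* The group $\mathbf H(L)$ is generated by $\mathbf N(L)$ and the root subgroups of $\mathbf S(L)$. These are divisible, so there is no non-trivial finite quotient.

Call $x\in\mathbf N(L)$ *contracted* if $s^nxs^{-n}\to1$ for some $s\in\mathbf S(L)$. The subgroup $N'$ generated by the contracted elements is normalized by $\mathbf S(L)$. It contains $\exp X$ for every weight vector $X\in\mathfrak n$ of non-zero weight. So its image in $\mathbf N(L)^{\rm ab}=\mathfrak n/[\mathfrak n,\mathfrak n]$ contains the submodule generated by the non-zero weight spaces, which is everything. As $\mathbf N(L)$ is nilpotent, $N'=\mathbf N(L)$.

Consequently, $\mathbf H(L)$ is generated by the compactly generated group $\mathbf S(L)$ together with any neighbourhood of $1$. This proves i).

In ii), $\mathbf S(L)$ has property (T) [BHV, Theorem 1.6.1]. So a unitary representation of $\mathbf H(L)$ with almost invariant vectors has a non-zero $\mathbf S(L)$-fixed vector. By Mautner's lemma this vector is fixed by all contracted elements, hence by $\mathbf H(L)$. $\square$

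We will also use the following fact. Let $\mathbf N$ be unipotent over a $p$-adic field $F$, and let a locally compact group $J$ be an extension of a compact group by $\mathbf N(F)$. Then

$$\text{every compact subset of $J$ lies in a compact open subgroup.}\tag{2}$$

Indeed, (2) holds for $\mathbf N(F)$ and for compact groups, and it is stable under extensions [CH, §4.D].

## 3. Global models

Throughout this section, $G$ is a compact $p$-adic analytic group with perfect Lie algebra $\mathfrak g$. We denote by $\mathbf H$ the perfect and simply connected $\mathbb Q_p$-group with Lie algebra $\mathfrak g$. The adjoint representation gives an action of $G$ on $\mathbf H$.

Every sufficiently small open normal subgroup $G_0\subseteq G$ is a pro-$p$ group. The logarithm and exponential identify it $G$-equivariantly with an open subgroup of $\mathbf H(\mathbb Q_p)$. Put $Q:=G/G_0$.

We push out the extension $1\to G_0\to G\to Q\to1$ along $G_0\to\mathbf H$, that is, we use the same action and factor set. This gives a linear algebraic $\mathbb Q_p$-group $\mathbf G$ with identity component $\mathbf H$ and component group $Q$. It contains $G$ as a compact open subgroup of $\mathbf G(\mathbb Q_p)$, and $G\cap\mathbf H(\mathbb Q_p)=G_0$.

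### 3.1. Descent to the algebraic numbers

Put $E:=\overline{\mathbb Q}\cap\mathbb Q_p$. By Krasner's lemma, $E$ and $\mathbb Q_p$ have the same absolute Galois group.

**Proposition 4.** *Let $Z$ be a scheme of finite type over $E$.*

*i) $Z(E)$ is dense in $Z(\mathbb Q_p)$.*

*ii) Let an algebraic $E$-group $\mathbf A$ act on $Z$, and let $z\in Z(\mathbb Q_p)$. If $\mathbf A(\overline{\mathbb Q}_p)z$ meets $Z(\overline{\mathbb Q})$, then $\mathbf A(\mathbb Q_p)z$ meets $Z(E)$.*

*Proof.* i) To approximate a point $z$, we may assume that $Z$ is integral and that $z$ lies over its generic point. After shrinking $Z$, there is an étale map $Z\to\mathbb A^d_E$. It is a local homeomorphism on $\mathbb Q_p$-points. The $\mathbb Q_p$-points lying over $\mathbb Q^d$ are algebraic, so they lie in $Z(E)$.

ii) The geometric orbit $O$ of $z$ is defined over $\overline{\mathbb Q}$ and is Galois stable, so it is defined over $E$. The orbit map is smooth, so $\mathbf A(\mathbb Q_p)z$ is open in $O(\mathbb Q_p)$. Now apply i) to $O$. $\square$

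Applying ii) to the variety of Lie brackets shows that $\mathfrak g$ is defined over $\overline{\mathbb Q}$ if and only if it has an $E$-form.

**Proposition 5.** *If $\mathfrak g$ is defined over $\overline{\mathbb Q}$, then $\mathbf G$ has an $E$-form.*

*Proof.* Fix an $E$-form of $\mathbf H$ and let $\mathbf A$ be its automorphism group. By [BS, Lemme 5.11] there is a finite $\mathbb Q_p$-subgroup $\mathbf F\subseteq\mathbf G$ with $\mathbf G=\mathbf H\mathbf F$. Being finite étale, $\mathbf F$ descends to $E$.

The action of $\mathbf F$ on $\mathbf H$ is a $\mathbb Q_p$-point of the $E$-scheme $Z:=\underline{\mathrm{Hom}}(\mathbf F,\mathbf A)$. Finite groups have vanishing $H^1$ with coefficients in vector spaces of characteristic zero. So the geometric $\mathbf A$-orbits in $Z$ are Zariski open [We], and in particular they contain $\overline{\mathbb Q}$-points. By Proposition 4, ii), we can change the $E$-structure of $\mathbf H$ by an automorphism so that the action is defined over $E$.

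Then $\mathbf G':=\mathbf H\rtimes\mathbf F$ is defined over $E$, and $\mathbf G=\mathbf G'/\mathbf M$ for a finite normal $\mathbb Q_p$-subgroup $\mathbf M$. As $\mathbf H$ is connected, $\mathbf M$ lies in the centralizer $\mathbf C$ of $\mathbf H$ in $\mathbf G'$.

The identity component of $\mathbf C$ is the connected centre of $\mathbf H$. This is a vector group, and it is central in $\mathbf C$. Hence each component of $\mathbf C$ contains at most one element of finite order. The $E$-subschemes $\{x^m=1\}$ of $\mathbf C$ are therefore finite, and the points of $\mathbf M$ are defined over $\overline{\mathbb Q}$. Since $\mathbf M$ is Galois stable, it is defined over $E$. $\square$

### 3.2. Auxiliary compact subgroups

Reciprocity can force a global form of $\mathbf H$ to be non-split at further finite places. The next result provides levels at such places that do not contribute to the pro-$p$ completion.

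**Proposition 6.** *Let $F/\mathbb Q_p$ be unramified of sufficiently large degree. Then $\mathbf H(F)$ has a $G$-stable compact open subgroup $P_F$ with $H^1(P_F)=0$.*

*Proof.* The compact group $G$ acts on $\mathbf S=\mathbf H/\mathbf N$, and so it fixes a point of the Bruhat–Tits building of $\mathbf S(\mathbb Q_p)$. Let $\mathcal S/\mathbb Z_p$ be the parahoric group scheme of this point [BT]. The compact open subgroup $K:=\mathcal S(\mathcal O_F)$ of $\mathbf S(F)$ is stable under $G$ and under $\mathrm{Gal}(F/\mathbb Q_p)$.

The scheme $\mathcal S$ is a product over the $\mathbb Q_p$-simple factors of $\mathbf S$. Each of these is quasi-split over the maximal unramified extension, so each special fibre contains a non-trivial torus. Over the residue field $\mathbb F_q$ of $F$, the points of such a torus form a group of order at least $q-1$ and prime to $p$. By Schur–Zassenhaus this group lifts to $K$.

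Assume that $q-1$ exceeds the order of the centre of $\mathbf S$. Then each $\mathbb Q_p$-simple factor supplies a non-central element of $K$ of finite order prime to $p$. Taking Galois conjugates, we find for every $F$-simple factor such an element whose projection to that factor is non-central.

Let $\widetilde K\subseteq\mathbf H(F)$ be the preimage of $K$. Applying (2) to $\widetilde K\rtimes G$, we obtain a $G$-stable compact open subgroup $K'\subseteq\widetilde K$ that maps onto $K$. The kernel of $K'\to K$ is a pro-$p$ group, so the elements just found lift to elements of the same order.

Let $P_F\subseteq K'$ be the closed subgroup generated by all elements of finite order prime to $p$. It is $G$-stable and normal in $K'$, and $H^1(P_F)=0$. Its Lie algebra is an ideal of the $\mathbb Q_p$-Lie algebra $\mathfrak g\otimes F$ containing the image of $\mathrm{Ad}(c)-1$ for every $c\in P_F$. So this ideal maps onto $\mathfrak s\otimes F$. The quotient by it is then both nilpotent and perfect, hence zero. Thus $P_F$ is open. $\square$

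### 3.3. The number field

Fix unramified extensions $F_1,F_2$ of $\mathbb Q_p$, of degrees $f$ and $f+1$, to which Proposition 6 applies. The groups $P_{F_j}$ do not depend on $G_0$. So we can and do choose

$$G_0\subseteq P_{F_1}\cap P_{F_2}.\tag{3}$$

For a finite set $B$ of finite places of a number field $k$, we write $\mathcal O_{k,B}$ for the ring of $B$-integers.

**Proposition 7.** *Assume that $\mathfrak g$ is defined over $\overline{\mathbb Q}$. Then there exist*

- *a totally imaginary number field $k$ and a place $v$ with $k_v=\mathbb Q_p$,*
- *a $k$-form of $\mathbf G$, with a decomposition $\mathbf H=\mathbf S\ltimes\mathbf N$ over $k$,*
- *representatives $\lambda_a\in\mathbf G(k)\cap G$ of the cosets $a\in Q$, with $\lambda_1=1$,*
- *a finite set $B=\{v\}\sqcup B_1\sqcup B_2$ of finite places containing all places above $p$,*

*with the following properties.*

*i) $\mathbf S=\prod_i\mathrm{Res}_{k_i/k}\mathbf S_i$, where each $\mathbf S_i$ is absolutely almost simple and is either $k_i$-isotropic or of inner type $A$.*

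*ii) The group $\mathbf G$ and its closed subgroup $\mathbf H=\mathbf S\ltimes\mathbf N$ extend to smooth group schemes over $\mathcal O_{k,B}$, with $\mathbf S$ semi-simple and simply connected. Moreover $\lambda_a\in\mathbf G(\mathcal O_{k,B})$ for all $a$.*

*iii) For $w\in B_1$ there is a compact open subgroup $K_w\subseteq\mathbf H(k_w)$ with $H^1(K_w)=0$. It is normalized by all $\lambda_a$ and contains all $c_{a,b}:=\lambda_a\lambda_b\lambda_{ab}^{-1}$.*

*iv) For $w\in B_2$ the group $\mathbf S$ splits over $k_w$.*

*Proof.* Take an $E$-form of $\mathbf G$ by Proposition 5, choose a Levi decomposition of its identity component, and write $\mathbf S=\prod\mathrm{Res}_{E_i/E}\mathbf S_i$. Each $L_i:=E_i\otimes_E\mathbb Q_p$ is a field with the same absolute Galois group as $E_i$.

Suppose that $\mathbf S_i$ is isotropic over $L_i$. Then it is isotropic over $E_i$, by Proposition 4, i) applied to the scheme of proper parabolic subgroups of $\mathrm{Res}_{E_i/E}\mathbf S_i$. Otherwise $\mathbf S_i$ is of inner type $A$ over $L_i$ [PR, Theorem 6.5], hence also over $E_i$.

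The cosets of $G_0$ are open in $\mathbf G(\mathbb Q_p)$. By Proposition 4, i) they have representatives $\lambda_a\in\mathbf G(E)$.

All these data are defined over a number field $k^0\subseteq E$, which we take large enough for i) to hold. Let $v^0$ be the induced place of $k^0$. Choose a finite set $B^0$ of finite places, containing those above $p$, for which ii) holds. Both i) and ii) persist over every number field between $k^0$ and $E$.

For $u\in B^0-\{v^0\}$, choose a finite extension $M_u/k^0_u$ that splits $\mathbf S$. Let $n$ be an even multiple of all the degrees $[M_u:k^0_u]$, so large that $n-1=rf+s(f+1)$ with $r,s\ge0$. By weak approximation and Krasner's lemma, there is an étale $k^0$-algebra $k$ of degree $n$ such that

$$k\otimes k^0_{v^0}\simeq\mathbb Q_p\times F_1^r\times F_2^s,\qquad k\otimes k^0_u\simeq M_u^{\,n/[M_u:k^0_u]}\quad(u\in B^0-\{v^0\}),$$

and such that $k\otimes k^0_u\simeq\mathbb C^{n/2}$ for all real places $u$. Requiring in addition that one further place be inert makes $k$ a field.

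Let $v$ be the place of $k$ given by the factor $\mathbb Q_p$. It embeds $k$ into $E$ over $k^0$. Let $B_1$ consist of the other places above $v^0$, and $B_2$ of the places above $B^0-\{v^0\}$. Then iv) holds.

For $w\in B_1$ with $k_w\simeq F_j$, put $K_w:=P_{F_j}$. Since $\lambda_a\in\mathbf G(k^0)$, its image in $\mathbf G(k_w)$ lies in $G\subseteq\mathbf G(\mathbb Q_p)$. Likewise, the image of $c_{a,b}$ lies in $G_0$. So iii) follows from Proposition 6 and (3). $\square$

## 4. Tight arithmetic subgroups

**Theorem 8.** *Let $G$ be a compact $p$-adic analytic group whose Lie algebra $\mathfrak g$ is perfect and defined over $\overline{\mathbb Q}$. Then $G$ contains a finitely generated tight subgroup $\Gamma$ which is $T$-arithmetic for a finite set $T$ of places of a number field. If $\mathfrak g$ has no factor of type $A_1$, then $\Gamma$ is a Kazhdan group. If $\mathfrak g$ is semi-simple, then $\Gamma$ is finitely presented.*

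The proof occupies this section. Its main arithmetic input is the following result [R2, Theorem 1.1], which extends earlier theorems for arithmetic progressions of primes, beginning with [PrR].

**Theorem 9 (Rapinchuk).** *Let $\mathbf S_0$ be an absolutely almost simple, simply connected group over a number field $K$ that satisfies the Margulis–Platonov conjecture. Let $M_0/K$ be the minimal Galois extension over which $\mathbf S_0$ is an inner form of a split group. Let $\Sigma_0$ be a set of finite places at which $\mathbf S_0$ is isotropic. Assume that the places in $\Sigma_0$ which split completely in $M_0$ have positive Dirichlet density. Then every subgroup of finite index in $\mathbf S_0(\mathcal O_{K,\Sigma_0})$ contains a principal congruence subgroup.*

The Margulis–Platonov conjecture holds for isotropic groups, by the solution of the Kneser–Tits problem over global fields [Gi]. It also holds for groups of inner type $A$ [Se], [R1]. So it holds for the groups $\mathbf S_i$ of Proposition 7.

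We keep the notation of Proposition 7. Put $K_v:=G_0$, and put $K_w:=\mathbf H(\mathcal O_w)$ for finite places $w\notin B$. Let $\Sigma$ be the set of finite places $w\notin\{v\}\cup B_1$ at which $\mathbf S$ splits. It contains $B_2$. For $B_2\subseteq T\subseteq\Sigma$ we define

$$\Delta_T:=\{h\in\mathbf H(k)\mid h\in K_w\text{ for all finite }w\notin T\}.$$

Since $k$ has complex places, strong approximation [PR, Theorem 7.12] shows that $\mathbf H(k)$ is dense in the finite adelic points of $\mathbf H$. Hence

$$\Delta_T\ \text{ is dense in }\ {\prod_{w\in T}}'\,\mathbf H(k_w)\times\prod_{w\notin T}K_w.\tag{4}$$

### 4.1. Inverting infinitely many primes

**Proposition 10.** *The inclusion at $v$ induces an isomorphism $\Delta_\Sigma^\wedge\simeq G_0$.*

*Proof.* Let $M/k$ be the minimal Galois extension whose absolute Galois group acts trivially on the Dynkin diagram of $\mathbf S$. Since $\mathbf S$ is quasi-split at almost all places, $\Sigma$ differs by a finite set from the set of places that split completely in $M$. So the set $\Sigma_i$ of places of $k_i$ above $\Sigma$ has positive density. Almost all places in $\Sigma_i$ split completely in the minimal extension over which $\mathbf S_i$ is inner. Thus Theorem 9 applies to $(\mathbf S_i,\Sigma_i)$.

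Give $\mathbf H(k)$ the topology induced by the finite adèles away from $\Sigma$. Then $\Delta_\Sigma$ is open. We claim that every normal subgroup $\Delta'\subseteq\Delta_\Sigma$ of finite index $m$ is open as well.

By Theorem 9, $\Delta'\cap\mathbf S(k)$ is open in $\mathbf S(k)$. Next, $\Delta'$ contains the $m$-th powers of the elements of $\Delta_\Sigma\cap\mathbf N(k)$. The map $x\mapsto x^m$ is an automorphism of the $k$-variety $\mathbf N$, hence a homeomorphism of $\mathbf N(k)$. So $\Delta'\cap\mathbf N(k)$ is open in $\mathbf N(k)$. Since $\mathbf H\simeq\mathbf S\times\mathbf N$ as a variety, the claim follows.

By the claim and (4), the profinite completion of $\Delta_\Sigma$ is $\prod_{w\notin\Sigma}K_w$. It remains to see that $H^1(K_w)=0$ for $w\neq v$.

For $w\in B_1$ this is Proposition 7, iii). For $w\notin B$, the residue characteristic $l$ of $w$ is different from $p$, and $K_w$ is an extension of $\mathbf S(\mathbb F_w)$ by a pro-$l$ group. The finite group $\mathbf S(\mathbb F_w)$ is generated by unipotent elements [St, 12.4], and these have $l$-power order. So $H^1(K_w)=0$. $\square$

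### 4.2. Inverting finitely many primes

Part ii) below is the form in which we use the surjectivity of the map between congruence kernels when the set of inverted primes grows, c.f. [Rag].

**Proposition 11.** *Let $B_2\subseteq T\subseteq T'\subseteq\Sigma$ be finite sets.*

*i) $\Delta_T$ is finitely generated.*

*ii) The restriction $H^1(\Delta_{T'})\to H^1(\Delta_T)$ is injective.*

*iii) If $\mathfrak g$ has no factor of type $A_1$, then $\Delta_T$ is a Kazhdan group.*

*Proof.* i) The group $A:=\prod_{w\in T}\mathbf H(k_w)$ is compactly generated by Proposition 3, and $\Delta_T$ has dense image in $A$ by (4). Let $U\subseteq A$ be a compact open subgroup. Its preimage $\Delta_U\subseteq\Delta_T$ is an arithmetic group, hence finitely generated [PR, Theorem 4.2].

By density there is a finite set $X\subseteq\Delta_T$ which, together with $U$, generates $A$. The subgroup $\Delta':=\langle\Delta_U,X\rangle$ has dense image in $A$. Therefore $\Delta_T=\Delta'\Delta_U=\Delta'$.

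ii) The group $\Delta_{T'}$ has dense image in $A':=\prod_{w\in T'-T}\mathbf H(k_w)$. Its subgroup $\Delta_T$ is the preimage of the open subgroup $\prod_{w\in T'-T}K_w$. So a homomorphism $\Delta_{T'}\to\mathbb F_p$ that vanishes on $\Delta_T$ is continuous for the topology of $A'$, and it extends to $A'$. It is zero by Proposition 3, i).

iii) As $\mathbf H$ has no non-trivial characters, $\Delta_T$ is a lattice in $\prod_{w\mid\infty}\mathbf H(k_w)\times\prod_{w\in T}\mathbf H(k_w)$ [PR, Theorem 5.7]. The group $\mathbf S$ splits at all these places, so the product has property (T) by Proposition 3, ii). Lattices inherit property (T) [BHV, Theorem 1.7.1]. $\square$

*Proof of Theorem 8.* Exhaust $\Sigma$ by an increasing sequence of finite sets $T$ containing $B_2$. Then $\Delta_\Sigma$ is the union of the groups $\Delta_T$. By Propositions 1, 10 and 11, we have $\Delta_T^\wedge\simeq G_0$ once $T$ is large. Fix such a $T$.

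For every finite place $w\notin T$, the elements $\lambda_a$ normalize $K_w$ and the elements $c_{a,b}$ lie in $K_w$. This is clear for $w=v$, and for the other places it follows from Proposition 7, ii) and iii). Hence

$$\Gamma_T:=\bigcup_{a\in Q}\Delta_T\lambda_a$$

is a $T$-arithmetic subgroup of $\mathbf G(k)$ contained in $G$, and $\Gamma_T\cap G_0=\Delta_T$. It is dense in $G$ by (4), and it is tight by Proposition 2.

Finite generation and property (T) pass from $\Delta_T$ to its finite extension $\Gamma_T$. If $\mathfrak g$ is semi-simple, then $\Delta_T$ is finitely presented [PR, Theorem 5.11], and so is $\Gamma_T$. $\square$

**Remark 12.** 1) The proof gives no bound on the size of $T$.

2) Let $G$ be an infinite pro-$p$ group as in Theorem 8. For large finite sets $T\subsetneq T'$, the inclusion $\Gamma_T\subseteq\Gamma_{T'}$ has infinite index and induces an isomorphism of pro-$p$ completions. So every such $G$ arises from an infinite chain of pro-$p$ Grothendieck pairs in the sense of [KV].

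## 5. Applications

### 5.1. Dense Kazhdan subgroups

**Theorem 13.** *A compact $p$-adic analytic group $G$ contains a dense Kazhdan subgroup if and only if its Lie algebra $\mathfrak g$ is perfect and has no factor of type $A_1$.*

*Proof.* Let $\Gamma\subseteq G$ be a dense Kazhdan subgroup. For every open subgroup $V\subseteq G$, the group $\Gamma\cap V$ is a dense Kazhdan subgroup of $V$, so it has finite abelianization. Hence no such $V$ maps onto $\mathbb Z_p$, and $\mathfrak g$ is perfect.

Suppose that $\mathfrak g$ has a factor of type $A_1$. Then a small open subgroup $V$ has a continuous homomorphism with infinite image to $\mathrm{SL}_2(L)$, for some finite extension $L/\mathbb Q_p$. The image of $\Gamma\cap V$ is an infinite Kazhdan subgroup of $\mathrm{SL}_2(L)$. This is impossible, since countable subgroups of $\mathrm{GL}_2$ over a field have the Haagerup property [GHW].

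For the converse we enlarge the radical, as in the real case [C1]. Let $\mathbf G$ be as in section 3, and write $\mathbf G=\mathbf L\ltimes\mathbf N$ with $\mathbf L$ reductive [Mo]. Choose an $\mathbf L$-stable complement $W$ of $[\mathfrak n,\mathfrak n]$ in $\mathfrak n$. Let $\widetilde{\mathfrak n}$ be the free nilpotent Lie algebra on $W$ of the same class as $\mathfrak n$, and let $\widetilde{\mathbf N}$ be the corresponding unipotent group.

The homomorphism $\mathbf L\ltimes\widetilde{\mathbf N}\to\mathbf G$ has unipotent kernel, and on $\mathbb Q_p$-points it is surjective and open. By (2), the preimage of $G$ contains a compact open subgroup $\widetilde G$ that maps onto $G$.

The Lie algebra $\mathfrak s\ltimes\widetilde{\mathfrak n}$ of $\widetilde G$ is perfect and has no factor of type $A_1$. It is defined over $\overline{\mathbb Q}$, because semi-simple Lie algebras and their modules are. By Theorem 8, $\widetilde G$ has a dense Kazhdan subgroup. Its image in $G$ is again a dense Kazhdan subgroup. $\square$

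### 5.2. Analytic pro-$p$ completions

**Theorem 14.** *Let $G$ be a $p$-adic analytic pro-$p$ group with Lie algebra $\mathfrak g$.*

*i) If $\mathfrak g$ is perfect, the following are equivalent:*

- *a) $G$ is the pro-$p$ completion of a finitely generated group.*
- *b) $G$ is the pro-$p$ completion of a finitely presented group.*
- *c) $\mathfrak g$ is defined over $\overline{\mathbb Q}$.*

*ii) For arbitrary $\mathfrak g$, the following are equivalent:*

- *a) $G$ is the pro-$p$ completion of a Kazhdan group.*
- *b) $G$ is the pro-$p$ completion of a finitely presented Kazhdan group.*
- *c) $\mathfrak g$ is perfect, has no factor of type $A_1$ and is defined over $\overline{\mathbb Q}$.*

*Proof.* In both parts, b) trivially implies a).

Assume c). Theorem 8 gives a finitely generated group $\Gamma$ with $\Gamma^\wedge\simeq G$, which in case ii) is a Kazhdan group. Choose a finitely presented group $\Gamma_0$ mapping onto $\Gamma$. In case ii), we can take $\Gamma_0$ to be a Kazhdan group by Shalom's theorem [BHV, Theorem 3.4.5]. Adding the remaining relations of $\Gamma$ one at a time gives surjections $\Gamma_0\to\Gamma_1\to\cdots$ of finitely presented groups with colimit $\Gamma$. Proposition 1 now gives b).

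We next prove that a) implies c) in part i). Let $\Gamma^\wedge=G$ with $\Gamma$ finitely generated. By section 3 there is a faithful continuous representation $\rho:G\to\mathrm{GL}_n(\mathbb Z_p)$. Fix $x_1,\dots,x_d\in G$ close to $1$ whose logarithms form a basis of $\mathfrak g$ and which satisfy $\rho(x_j)\equiv1\bmod p^2$.

Let $m\ge2$. Applying Proposition 4, i) to the representation variety of $\Gamma$, we find

$$\rho':\Gamma\to\mathrm{GL}_n(E\cap\mathbb Z_p)\quad\text{with}\quad\rho'\equiv\rho\bmod p^m.$$

The image of $\rho'$ lies in a pro-$p$ subgroup of $\mathrm{GL}_n(\mathbb Z_p)$. So $\rho'$ extends continuously to $G=\Gamma^\wedge$, and the congruence persists. Then

$$d\rho'(\log x_j)=\log\rho'(x_j)\equiv\log\rho(x_j)\bmod p^m,$$

so $d\rho'$ is injective if $m$ is large.

Perfect subalgebras of $\mathfrak{gl}_n$ are algebraic [Bo, Corollary 7.9]. Hence $d\rho'(\mathfrak g)\simeq\mathfrak g$ is the Lie algebra of the Zariski closure of $\rho'(G)$. This is also the Zariski closure of $\rho'(\Gamma)$, so it is defined over $E$.

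Finally, assume a) in part ii). The image of the Kazhdan group is a dense Kazhdan subgroup of $G$. By Theorem 13, $\mathfrak g$ is perfect and has no factor of type $A_1$. Kazhdan groups are finitely generated, so $\mathfrak g$ is defined over $\overline{\mathbb Q}$ by part i). $\square$

**Example 15.** The conditions in Theorems 13 and 14, ii) are different, because perfect Lie algebras have moduli, c.f. [C2]. Let $V$ be the standard module of $\mathfrak{sl}_3$, let $A:=\mathbb Q_p^4$, and let $R\subseteq S^2A$ be a plane. Put

$$\mathfrak g_R:=\mathfrak{sl}_3\ltimes\big(V\otimes A\ \oplus\ \Lambda^2V\otimes(S^2A/R)\big),\qquad[x\otimes a,\,y\otimes b]:=(x\wedge y)\otimes ab,$$

where the second summand is central in the radical. This Lie algebra is perfect and has no factor of type $A_1$.

By conjugacy of Levi subalgebras and Schur's lemma, the geometric isomorphism class of $\mathfrak g_R$ determines the geometric $\mathrm{PGL}_4$-orbit of $R$. These orbits have dimension at most $15$ in a Grassmannian of dimension $16$. By Baire's theorem, countably many of them cannot cover its $\mathbb Q_p$-points. So some $\mathfrak g_R$ is not defined over $\overline{\mathbb Q}$.

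A pro-$p$ group with this Lie algebra has a dense Kazhdan subgroup, but it is not the pro-$p$ completion of any finitely generated group.

**Remark 16.** We do not classify the completions of finitely generated groups whose Lie algebra is not perfect. Further conditions appear there. For example, if $\Gamma^\wedge$ is nilpotent, then the Malcev completion provides a $\mathbb Q$-form of its Lie algebra.

### 5.3. Morava stabilizer groups

Let $D$ be the central division algebra over $\mathbb Q_p$ of invariant $1/n$, with maximal order $\mathcal O_D$ and uniformizer $\Pi$. The $n$-th Morava stabilizer group is $\mathbb S_n=\mathcal O_D^*$. We write $\mathbb S_n^1$ for its norm one subgroup.

**Corollary 17.** *Let $p$ be any prime and $n\ge2$.*

*i) $\mathbb S_n^1$ contains a finitely presented tight subgroup. This subgroup can be chosen to be a Kazhdan group if and only if $n\ge3$.*

*ii) $\mathbb S_n$ contains a finitely presented tight subgroup. In particular, the strict stabilizer group $1+\Pi\mathcal O_D$ is the pro-$p$ completion of a finitely presented subgroup.*

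*Proof.* The Lie algebra of $\mathbb S_n^1$ is a form of $\mathfrak{sl}_n$, so i) follows from Theorems 8 and 13.

For ii), let $Z:=1+p^2\mathbb Z_p$, a torsion-free central subgroup. The projection and the reduced norm embed $\mathbb S_n$ as an open subgroup of $(\mathbb S_n/Z)\times\mathbb Z_p^*$. The first factor has a finitely presented tight subgroup by Theorem 8. The second factor is isomorphic to $\mu\times\mathbb Z_p$ with $\mu$ finite, and it contains the tight subgroup $\mu\times\mathbb Z$. Now intersect the product of these two subgroups with $\mathbb S_n$. $\square$

**Remark 18.** Let $\Gamma\subseteq G$ be tight, and let $M$ be a finite discrete $G$-module of $p$-power order. Tightness gives $\operatorname{colim}_VH^1(\Gamma\cap V,M)=0$, where $V$ runs through the open normal subgroups of $G$. By the Hochschild–Serre spectral sequence, the restriction $H^i_{\rm cont}(G,M)\to H^i(\Gamma,M)$ is therefore bijective for $i\le1$ and injective for $i=2$. In particular, this holds for the subgroups of Corollary 17, for all such $M$ at once.
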